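\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Balanced terms and the radial Levi form]
{Balanced terms in pseudoconvex models and the radial Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basyrov, Nicoara, and Zaitsev found a triangular sum of squares of monomials
in the polynomial model of any pseudoconvex hypersurface in $\C^n$.
We give a short proof of their theorem, in which one evaluation of the Levi
form on the radial vector field replaces the induction on the variables.
An example shows that the degree bound for the $j$-th square has to be
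understood with the later variables set to zero.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Basyrov, Nicoara, and
Zaitsev \cite[Theorem~1.1]{BNZ}. The theorem concerns the polynomial models
that underlie Catlin's multitype \cite{C84} and his subelliptic estimates for
the $\bar\partial$-Neumann problem \cite{C87}. It has since been applied to
sums of squares domains by Aidoo \cite{A}.

A monomial $z^\alpha\bar z^\beta$ has {\em multidegree} $\alpha+\beta$. It is
{\em balanced} if $\alpha=\beta$, and {\em pure} if $\alpha=0$ or $\beta=0$.
Weights are compared at the first entry where they differ (lexicographic
order), and multidegrees at the last (reverse lexicographic order). For a
polynomial $p$ in $z_2,\ldots,z_n$ and their conjugates, put
\[
 p_j:=p|_{z_{j+1}=\cdots=z_n=0},\qquad 2\le j\le n.
\]

\begin{thm}\label{main}
Let $M=\{r=0\}\subset\C^n$, $dr\ne0$, be a smooth pseudoconvex real
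hypersurface through $0$. Suppose that $r=O_\mu(1)$ for a weight $\mu$ with
\[
 1=\mu_1>\mu_2\ge\cdots\ge\mu_n>0 .
\]
Then a weighted homogeneous polynomial change of coordinates gives $M$ a
defining function
\begin{equation}\label{form}
 r=-2\re z_1+p+R,\qquad R=o_\mu(1).
\end{equation}
Here $R$ is a smooth function of $\im z_1,z_2,\ldots,z_n$, and $p$ is a real
polynomial in $z_2,\ldots,z_n$ and their conjugates, weighted homogeneous of
weight $1$ and without pure terms. The expansion of $p$ includes the terms
\begin{equation}\label{bal}
 \sum_{j=2}^n A_j\,|z_2|^{2k_{j2}}\cdots|z_j|^{2k_{jj}},
 \qquad A_j\ge0,\quad k_{jj}>0,
\end{equation}
with the following properties.
\begin{enumerate}[\rm(i)]
\item Every monomial of $p_j$, balanced or not, has multidegree at most
$(2k_{j2},\ldots,2k_{jj})$. In particular, its degree in $(z_j,\bar z_j)$ is at
most $2k_{jj}$.
\item Either every $A_j$ is positive, or $r=O_\nu(1)$ for a lexicographically
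smaller weight
\begin{equation}\label{lower}
 \nu=(\mu_1,\ldots,\mu_{a-1},t,\ldots,t),\qquad 2\le a\le n,\quad 0<t<\mu_a .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{reading}
The degree and maximality assertions in \cite[Theorem~1.1]{BNZ} are worded
with $p$ in place of $p_j$. The proof there selects the $j$-th square after
setting $z_{j+1}=\cdots=z_n=0$, as in (i). For $n\le3$ our proof gives both
readings (Remark~\ref{unres}). For $n=4$ the theorem is false under the
unrestricted reading (Section~\ref{counter}), so the restriction to $p_j$
cannot be removed.
\end{rem}

For the multitype, the second alternative in (ii) cannot occur. This recovers
\cite[Corollary~1.2]{BNZ}, with the degree bound stated as in (i):

\begin{cor}\label{cor}
Let $M$ be smooth and pseudoconvex, of finite Catlin multitype
$(1,\lambda_2,\ldots,\lambda_n)$ at $0$, and put $\mu_j=1/\lambda_j$. Then
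\eqref{form}, \eqref{bal}, and {\rm(i)} hold in suitable holomorphic
coordinates with $A_2=\cdots=A_n=1$.
\end{cor}

The only earlier proof we know is that of \cite{BNZ}. It finds the squares by
induction on $j$ (Lemmas 6.1, 6.3, and 6.4 there). The inductive step tests
the Levi form on a family of vectors $\partial_{z_l}+t\partial_{z_j}$,
separates cases according to which second derivatives vanish, and ends with a
second induction that balances one variable at a time. We replace these
arguments by Lemma~\ref{key}. The point is that the complex Hessian, evaluated
on the radial field $\sum z_l\partial_{z_l}$, multiplies every non-pure
monomial by a positive integer. It therefore turns $p$ into a
{\em nonnegative} polynomial with the {\em same monomials}.

The other ingredients are known, and we include their proofs. Rescaling to the
model, extracting top terms by dilation, and averaging over circles all appear
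in \cite{BNZ}. That extreme terms inherit positivity is familiar from Newton
polytopes: see Reznick \cite{R} for nonnegative polynomials, and
\cite[Section~3]{SS}, following Forn{\ae}ss and Stens{\o}nes, for
plurisubharmonic ones. The radial Hessian amounts to the Laplacian along
complex lines through $0$, and restriction to such lines is a standard tool
(see e.g.\ \cite{BS}). Outside \cite{BNZ}, the closest result to
Lemma~\ref{key} is due to Huang and Yin \cite[Lemma~5.3]{HY}. They treat
polynomials homogeneous in each variable separately, using a nonvanishing
diagonal entry of the Hessian. Finally, Lemma~\ref{coord} is a version of
Kol\'a\v{r}'s construction of regular coordinates \cite[Lemma~3.1]{Ko}, and
weights of the shape \eqref{lower} come from his algorithm
\cite[Section~5]{Ko}.

Section~\ref{examples} illustrates the two steps of the argument.
Sections~\ref{notation} and~\ref{multitype} fix terminology.
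Sections~\ref{leading} and~\ref{normal} contain the complete proofs of
Theorem~\ref{main} and Corollary~\ref{cor}, and Section~\ref{counter} gives
the counterexample announced in Remark~\ref{reading}. The separate results of
\cite{BNZ} on boundary systems are not considered here.

\section{Motivating Examples}\label{examples}

\begin{example}
Diagonal entries of the Hessian can miss terms. For $p=|z_2^2+z_3^3|^2$, the
term $2\re z_2^2\bar z_3^3$ contributes to neither $p_{z_2\bar z_2}$ nor
$p_{z_3\bar z_3}$. Terms of this kind cause the case distinctions in
\cite{BNZ}. In the radial direction every term survives:
\[
 \sum_{j,l}p_{z_j\bar z_l}\,z_j\bar z_l=|2z_2^2+3z_3^3|^2 .
\]
\end{example}

\begin{example}
Both alternatives in (ii) occur for $r=-2\re z_1+|z_2z_3|^2$. If
$\mu=(1,\frac14,\frac14)$, replacing $z_3$ by $z_2+z_3$ produces the terms
$|z_2|^4+|z_2|^2|z_3|^2$. If $\mu=(1,\frac13,\frac16)$, this substitution is
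not homogeneous, but $\mu$ can be lowered to $(1,\frac14,\frac14)$. Note that
the last entry goes up.
\end{example}

\section{Notation}\label{notation}

As in \cite{BNZ}, we write $z_{[a,b]}=(z_a,\ldots,z_b)$ and
$(\alpha|\mu)=\sum\alpha_l\mu_l$. Also $|\alpha|=\sum\alpha_l$. We omit
conjugate variables from the arguments of functions, and say that a monomial
{\em involves} $z_l$ if it contains $z_l$ or $\bar z_l$.

The {\em $\mu$-weight} of $z^\alpha\bar z^\beta$ is $(\alpha+\beta|\mu)$. The
monomials of a smooth function $f$ are those occurring in its Taylor series at
$0$. We write $f=O_\mu(1)$ if they all have weight $\ge1$, and $f=o_\mu(1)$ if
they all have weight $>1$. A polynomial change of coordinates is
{\em weighted homogeneous} if every monomial of its $l$-th component has
weight $\mu_l$. Such changes preserve both conditions.

Pseudoconvexity refers to the side $r<0$. It means that
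\begin{equation}\label{levi}
 \sum_{j,l} r_{z_j\bar z_l}(z)\,\xi_j\bar\xi_l\ge0
 \quad\text{whenever}\quad r(z)=0,\quad \sum_j r_{z_j}(z)\,\xi_j=0 .
\end{equation}

\section{The Catlin Multitype}\label{multitype}

This section is needed only for Corollary~\ref{cor}. Consider rational weights
$1=\mu_1\ge\cdots\ge\mu_n\ge0$. Such a weight is {\em admissible} if for each
$j$ with $\mu_j>0$ there are integers $m_1,\ldots,m_j\ge0$ with $m_j>0$ and
$\sum_{l\le j}m_l\mu_l=1$. It is {\em distinguished} if, in addition,
$r=O_\mu(1)$ in some holomorphic coordinates centered at $0$.

The {\em multitype} \cite{C84} is $(1/\mu_1,\ldots,1/\mu_n)$, where $\mu$ is
the largest admissible weight not exceeding any distinguished weight. It is
{\em finite} if $\mu_n>0$. In that case $\mu$ is itself distinguished, because
each entry of an admissible weight has only finitely many possible values
above a given positive number (see \cite[Section~2]{Ko}). Also
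$\mu_2\le\frac12$, since $(1,\frac12,\ldots,\frac12)$ is always distinguished.

\section{Leading Terms of Plurisubharmonic Polynomials}\label{leading}

\begin{lem}\label{key}
Let $P=\sum c_{\alpha\beta}z^\alpha\bar z^\beta\not\equiv0$ be a real
plurisubharmonic polynomial on $\C^m$ without pure terms, and let $\gamma$ be
the largest multidegree of its monomials. Then $\gamma=2k$ for a multi-index
$k$, and $c_{kk}>0$.
\end{lem}

\begin{proof}
Evaluating the complex Hessian at the point $z$ on the vector $z$ gives
\[
 Q(z):=\sum_{j,l}P_{z_j\bar z_l}(z)\,z_j\bar z_l
 =\sum_{\alpha,\beta}|\alpha|\,|\beta|\,c_{\alpha\beta}\,z^\alpha\bar z^\beta
 \ \ge\ 0 .
\]
Since $P$ has no pure terms, $Q$ has the same monomials as $P$. Thus the sum
$Q_\gamma$ of its terms of multidegree $\gamma$ is not identically zero.

Take an integer $N>\deg P$ and put $w=(N,N^2,\ldots,N^m)$. Comparing digits in
base $N$ shows that $(\delta|w)<(\gamma|w)$ for every other multidegree
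$\delta$ occurring in $Q$. Hence
\[
 Q_\gamma(z)=\lim_{t\to+\infty}t^{-(\gamma|w)}\,
 Q(t^{w_1}z_1,\ldots,t^{w_m}z_m)\ \ge\ 0 .
\]
Choose $\zeta$ with $Q_\gamma(\zeta)>0$. Then
$Q_\gamma(e^{i\theta_1}\zeta_1,\ldots,e^{i\theta_m}\zeta_m)$ has positive mean
over $\theta\in[0,2\pi]^m$, while every unbalanced monomial has mean zero. So
$Q_\gamma$ contains a balanced monomial, that is, $\gamma=2k$. The mean equals
$|k|^2c_{kk}|\zeta^k|^2$, and therefore $c_{kk}>0$.
\end{proof}

\section{The Normal Form}\label{normal}

\subsection{Setup}
We start with the usual passage to the model.

\begin{lem}\label{model}
Under the hypotheses of Theorem~\ref{main}, a weighted homogeneous change of
$z_1$ gives $M$ a defining function \eqref{form}, with $p$ and $R$ of the kind
described there and $p$ plurisubharmonic.
\end{lem}

\begin{proof}
Put $z'=z_{[2,n]}$. The part of $r$ of weight $1$ is
$2\re(cz_1+h(z'))+p(z')$, where $h$ is a holomorphic polynomial and $p$ has no
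pure terms. Here $c\neq0$, because $dr\ne0$ and $\mu_2<1$. Taking $-cz_1-h$ as
the new $z_1$, we get $r=-2\re z_1+p+E$ with $E=o_\mu(1)$.

By the implicit function theorem, $M$ is a graph $2\re z_1=F(\im z_1,z')$,
where
\[
 F=p+E(F/2+i\im z_1,\,z').
\]
Since $dE(0)=0$, the Taylor series of $F$ is obtained by iterating this
equation from $F=0$. Every iterate is $p+o_\mu(1)$, hence so is $F$. Replacing
$r$ by its positive multiple $-2\re z_1+F$ gives \eqref{form}.

The functions $r^t(z):=t^{-1}r(t^{\mu_1}z_1,\ldots,t^{\mu_n}z_n)$ satisfy
\eqref{levi}. By Taylor's formula, they tend to $-2\re z_1+p$ in $C^2$ on
compact sets as $t\to0^+$. Given $z',\xi'\in\C^{n-1}$ and small $t$, solve
$r^t(z)=0$ for real $z_1$, and then $\sum r^t_{z_j}(z)\xi_j=0$ for $\xi_1$.
Both solutions converge as $t\to0^+$, so \eqref{levi} gives
$\sum_{j,l\ge2}p_{z_j\bar z_l}(z')\xi_j\bar\xi_l\ge0$ in the limit.
\end{proof}

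\subsection{First Step: Choosing the Coordinates}
This step does not use pseudoconvexity.

\begin{lem}\label{coord}
Let $r$ be as in \eqref{form}. Either a weighted homogeneous linear change of
$z_{[2,n]}$ makes $p_j$ depend on $z_j$ for every $j$, or $r=O_\nu(1)$ for a
weight $\nu$ of the form \eqref{lower}.
\end{lem}

\begin{proof}
Divide $\{2,\ldots,n\}$ into {\em blocks}, the maximal intervals $[a,b]$ on
which $\mu$ is constant.

Suppose that $p_b$ depends on $z_{[a,b]}$ for every block. Then for each block
there are values $u$ of $z_{[2,a-1]}$ and $v$ of $z_{[a,b]}$ with
\[
 p(u,v,0)\ne p(u,0,0).
\]
For this $u$, the set of such $v$ is open and nonempty, so it contains a basis
of $\C^{b-a+1}$. Pass to these bases in all blocks at once. For $a\le j\le b$,
the inequality now holds with $v$ the unit vector of the $z_j$-axis, and with
$u$ written in the new coordinates. Thus $p_j$ depends on $z_j$.

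Suppose instead that $p_b$ is independent of $z_{[a,b]}$ for some block. Put
$\nu(t)=(\mu_1,\ldots,\mu_{a-1},t,\ldots,t)$, and let $S$ be the set of
monomials of $r$ involving at least one of $z_a,\ldots,z_n$. Each of them has
$\nu(\mu_a)$-weight $>1$. For a monomial of $R$, this holds because no entry
of $\mu$ has been decreased. A monomial of $p$ in $S$ must involve some $z_l$
with $l>b$, whose weight has strictly increased.

Only finitely many monomials have $\nu(\mu_a)$-weight $\le2$, so the weights
of the elements of $S$ have a lower bound $\kappa>1$. For $t=\mu_a/\kappa$,
their $\nu(t)$-weights are then at least $1$. The other monomials of $r$ keep
their $\mu$-weights. Hence $r=O_{\nu(t)}(1)$.
\end{proof}

\subsection{Second Step: Reading Off the Squares}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{model} and then Lemma~\ref{coord}. The linear change, if
there is one, preserves the conclusions of Lemma~\ref{model}. So each $p_j$ is
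plurisubharmonic and has no pure terms.

If $p_j$ depends on $z_j$, its largest multidegree has a positive last entry.
By Lemma~\ref{key}, this multidegree has the form $(2k_{j2},\ldots,2k_{jj})$,
and the corresponding balanced monomial has a coefficient $A_j>0$. If $p_j$
does not depend on $z_j$, take $A_j=0$, $k_{jl}=0$ for $l<j$, and any integer
$k_{jj}\ge1/\mu_j$. In both cases (i) holds, and (ii) is the alternative of
Lemma~\ref{coord}.
\end{proof}

\begin{rem}\label{unres}
If $j=2$ or $A_j=0$, then $2k_{jj}\mu_j\ge1$. By homogeneity, the bounds in
(i) on the degrees in $z_2,\ldots,z_j$ then hold for all monomials of $p$. The
same is true for $j=n$, since $p_n=p$. This covers every $j$ when $n\le3$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\mu$ is distinguished, Theorem~\ref{main} applies. Suppose that
$r=O_{\nu(t)}(1)$ for some $t<\mu_a$, with $\nu(t)$ and $S$ as in the proof of
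Lemma~\ref{coord}. This is a closed condition on $t$, so there is a least such
$t\ge0$, say $\tau$.

If $\tau>0$, some element of $S$ has $\nu(\tau)$-weight exactly $1$, as
otherwise the last paragraph of that proof would decrease $\tau$. Then
$\sum_{l<a}m_l\mu_l+d\tau=1$ with integers $m_l\ge0$ and $d>0$, so $\nu(\tau)$
is admissible. It is also admissible if $\tau=0$. Thus $\nu(\tau)$ is a
distinguished weight smaller than $\mu$, a contradiction.

Hence every $A_j$ is positive. Since $k_{jj}>0$, dilating $z_2,\ldots,z_n$ in
turn makes $A_2=\cdots=A_n=1$.
\end{proof}

\section{Counterexample to the Unrestricted Degree Bound}\label{counter}

We show that Theorem~\ref{main} fails if (i) is required of all monomials of
$p$. Keep three terms of the polynomial used for another purpose in
\cite[Section~7]{BNZ}:
\[
 r=-2\re z_1+|z_2^3|^2+|z_2z_3^3|^2+|z_3^4z_4|^2,
 \qquad \mu=\Big(1,\frac16,\frac19,\frac1{18}\Big).
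\]
This function is plurisubharmonic and weighted homogeneous of weight $1$. In
any holomorphic coordinates $w$ centered at $0$, the coefficient of
$|w^\alpha|^2$ in $r$ is the sum of the squared moduli of the coefficients of
$w^\alpha$ in $z_2^3$, $z_2z_3^3$, and $z_3^4z_4$. So balanced terms never
cancel.

\smallskip
{\em The weight cannot be lowered in any coordinates.}
Suppose that $r=O_\nu(1)$ in coordinates $w$, where
$\nu=(1,\nu_2,\nu_3,\nu_4)\le\mu$ and $\nu_2\ge\nu_3\ge\nu_4\ge0$. This
condition does not depend on the choice of defining function. Since $\nu_2<1$,
the form $dz_1$ is a multiple of $dw_1$ at $0$, so the matrix
$\partial z_{[2,4]}/\partial w_{[2,4]}$ is invertible there. Hence there is a
permutation $\sigma$ of $\{2,3,4\}$ such that $w_{\sigma(j)}$ is a monomial of
$z_j$.

Put $s_j=\nu_{\sigma(j)}$. The least $\nu$-weight of a monomial of $z_j$ is at
most $s_j$, and least weights add under multiplication. As there is no
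cancellation, $r=O_\nu(1)$ implies
\[
 6s_2\ge1,\qquad 2s_2+6s_3\ge1,\qquad 8s_3+2s_4\ge1 .
\]
Together with $\nu\le\mu$, these inequalities give successively
\[
 \tfrac16\le s_2\le\nu_2\le\tfrac16,\qquad
 \tfrac19\le s_3\le\nu_3\le\tfrac19,\qquad
 \tfrac1{18}\le s_4=\nu_4\le\tfrac1{18}.
\]
Thus $\nu=\mu$, and the alternative in the theorem requires $A_3>0$.

\smallskip
{\em The unrestricted bound fails when $A_3>0$.}
Every weighted homogeneous change of coordinates satisfies
\[
 z_2=aw_2+a'w_3w_4+a''w_4^3,\qquad z_3=bw_3+b'w_4^2,\qquad z_4=cw_4,
\]
with $abc\ne0$. Changing $z_1$ or the defining function affects the model
polynomial only by pure terms and a nonzero constant factor. Up to these, its
restriction to $w_4=0$ is
\[
 |a|^6|w_2|^6+|a|^2|b|^6\,|w_2|^2|w_3|^6 ,
\]
so $A_3>0$ forces $2k_{33}=6$. However, the balanced monomial
$|w_3|^8|w_4|^2$ occurs with coefficient at least $|b^4c|^2>0$, and its degree
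in $(w_3,\bar w_3)$ is $8$. This contradicts the unrestricted forms of both
the degree bound and the maximality assertion.

\end{document}
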